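# Learning arbitrary phylogenetic mixtures in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mixtures of a fixed number of phylogenetic trees which share an unknown time-reversible rate matrix. Nothing is assumed about the topologies, the edge lengths or the mixing weights. We show that polynomially many sites and polynomial time suffice to compute a list which approximates every decomposition of the observed distribution, and to select a mixture which is close to that distribution in total variation. This solves, in the list and distributional senses, the problem of Mossel and Roch on mixtures of similar phylogenies. Unique recovery is impossible in this generality. The proof rests on a rigidity theorem: once the components are specified on a bounded set of leaves, every remaining distance is determined by a marginal distribution of bounded order.

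**AMS subject classifications:** Primary 62H30, 68Q32; secondary 60J27, 92D15.

**Keywords and phrases:** Phylogenetic mixtures, latent tree models, tree metrics, proper learning, identifiability.

## 1. Introduction

Different sites of a genome often evolve along different trees, or along one tree with different edge lengths. Their distribution is then a phylogenetic mixture, in which both the ancestral states and the class of each site are hidden. These models are widely fitted, but little is known about when fitting them is computationally feasible.

Most of the theory concerns identifiability. Mixtures on different topologies can have the same distribution [19, 27, 28]. Generic identifiability has been proved in several settings [2, 16, 25], but these results do not supply efficient algorithms.

The closest algorithmic work is that of Mossel and Roch [22]. They reconstruct the topologies of a fixed number of trees under a common reversible rate matrix, when edge lengths and weights are bounded away from zero and lengths are bounded above. Their guarantee holds for most mixtures whose trees are labelled independently at random. This makes the trees different enough for the sites to be clustered. They identify the extension to similar phylogenies, possibly in a weaker form, as an important open problem. The case of rescaled copies of one tree is treated in [23].

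A related line of research asks only for a model which is close to the truth in total variation. Polynomial-time algorithms are known for a single two-state tree [6, 7, 13], for a single tree whose transition determinants are bounded away from zero and one [21], and for mixtures of a fixed number of product distributions [15]. Mixtures of fully observed trees can be learned under rank conditions [3]. We know of no such guarantee for arbitrary mixtures of even two phylogenies in the symmetric two-state model. The following example shows what an algorithm has to cope with.

**Example 1.1.** In the symmetric two-state model the leaf distribution is an affine function of the correlation across each edge. Thus a tree with correlation $\theta$ on one edge has the same distribution as the equal mixture of two copies with correlations $\theta+\zeta$ and $\theta-\zeta$ on that edge. The sites cannot be clustered, and neither $\zeta$ nor the edge can be inferred. Fits to different small sets of leaves may all be perfect and still contradict each other.

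We show that such ambiguity can always be resolved by fixing the components on a bounded set of leaves. Theorem 4.1 uses this to produce a polynomial list which approximates every decomposition. Theorem 4.2 gives proper learning in total variation with no condition on the trees or the weights. Under the length and weight bounds of [22], Corollary 4.3 lists the exact topologies of every mixture, however similar its trees are. It also recovers them uniquely whenever the distribution determines them at inverse polynomial precision. The exponents come from a compactness argument and are not explicit.

The plan of guessing boundedly many coordinates, completing the model and testing the candidates is taken from Feldman, O'Donnell and Servedio [15]. For product distributions the completion is a linear problem. For trees it requires the rigidity theorem, which is our main technical contribution. Separating classes by statistics of many disjoint pairs of leaves goes back to [22, 26]. We replace the concentration arguments used there by exact identities in an algebra of transfer matrices.

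Section 2 introduces the model and treats a single tree. Section 3 states the rigidity theorem, and Section 4 derives the algorithms. Section 5 returns to Example 1.1. The longer proofs are in the appendices.

## 2. Tree mixtures and tree metrics

Fix integers $q\ge2$, $k\ge1$ and $B\ge1$. Unless stated otherwise, constants and exponents depend only on these. Let $\mathcal Q_B$ be the set of reversible rate matrices on $[q]$ with off-diagonal entries in $[1/B,B]$. Every general time-reversible matrix in the sense of [22] belongs to some $\mathcal Q_B$.

For $Q\in\mathcal Q_B$ let $\pi$ be the stationary distribution, and let $\Pi$ be the matrix with all rows equal to $\pi$. Put $\gamma=1/B$. Then $Q'=Q-\gamma(\Pi-I)$ is a rate matrix reversible with respect to $\pi$, and
$$e^{tQ}=e^{-\gamma t}e^{tQ'}+(1-e^{-\gamma t})\Pi. \tag{2.1}$$
The entries of $\pi$ are at least $1/(qB^2)$. The nonzero eigenvalues of $-Q$ lie in $[\gamma,2qB]$.

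A *tree* is an unrooted binary tree with labelled leaves and edge lengths in $[0,\infty]$. Its path metric is denoted by $d$. Draw the state of one vertex from $\pi$ and use the transition matrix $e^{tQ}$ on each edge of length $t$, with $\Pi$ on infinite edges. Write $X_v$ for the state at $v$ and $P_{T,Q}$ for the law of the leaves. Its marginals are the laws of the restricted trees. A *$k$-mixture* on $n\ge2$ leaves is a distribution
$$P=\sum_{j=1}^k w_jP_{T_j,Q},\qquad w_j\ge0,\quad\sum_jw_j=1. \tag{2.2}$$

We write $\mathrm{TV}$ for total variation distance. Changing one edge length by $t$ changes $P_{T,Q}$ by at most $qBt$ in this distance.

Let $f$ be an eigenvector of $Q$ with eigenvalue $-\lambda<0$ and $\sum_h\pi_hf(h)^2=1$. As in [20, 22],
$$c(u,v):=\mathbb E[f(X_u)f(X_v)]=e^{-\lambda d(u,v)}.$$
These *correlations* multiply along paths. We write $ab|xy$ if the paths from $a$ to $b$ and from $x$ to $y$ are disjoint. In that case
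$$c(a,x)c(b,y)=c(a,y)c(b,x)\le c(a,b)c(x,y). \tag{2.3}$$
Hence any four leaves satisfy
$$c(x,y)c(a,b)\ge\min\{c(x,a)c(y,b),\ c(x,b)c(y,a)\}. \tag{2.4}$$
This is the four-point condition [5], written as a constraint on correlations as in [29, Section 4].

Approximate pairwise information is enough to fit a single tree. A *split* is a bipartition of the leaves. Its length is that of the edge inducing it, or zero if there is no such edge.

**Proposition 2.1.** *There are constants $K,\alpha>0$ and a polynomial-time algorithm which, given $N\ge(10n)^4$ and symmetric nonnegative rationals $\hat d(x,y)$, returns a tree $T^\circ$ with the following properties. Suppose that the metric of a tree $T$ satisfies $|e^{-\hat d(x,y)}-e^{-d(x,y)}|\le1/N$ for all leaves $x,y$.*

*(i) For every $Q\in\mathcal Q_B$ we have $\mathrm{TV}(P_{T,Q},P_{T^\circ,Q})\le Kn^2N^{-\alpha}$.*

*(ii) If no edge of $T$ is longer than $t_+$ and $\ln N\ge12t_+(2\log_2n+1)$, then the lengths of any split in $T$ and $T^\circ$ differ by at most $48nN^{-1/2}$.*

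*Sketch of the proof.* Short distances divide the leaves into nearly independent clusters. Inside a cluster the four-point condition expresses long distances through short ones, with errors which accumulate additively. We fit a tree to these distances and compare split lengths. Appendix A contains the details. ∎

It remains to estimate the distances in each component of a mixture.

## 3. Anchor leaves and local rigidity

A *system* is a $k$-tuple $\mathbf T=(T_1,\dots,T_k)$ of trees on the same leaves, with positive finite edge lengths and metrics $d_1,\dots,d_k$. Fix an integer $C\ge1$ and a power of two $N\ge2$.

**Definition 3.1.** Let $z=(x,y)$ be an ordered pair of distinct leaves. Its *colour* over a set $A$ of leaves consists of the following data, in which $x$ and $y$ are referred to only as the first and second entries.

1. The coincidences between entries of $z$ and elements of $A$.
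2. The topologies of all $T_j$ restricted to $A\cup z$.
3. The truth values of
$$L\ge\nu\log_2N\qquad\text{and}\qquad L'\le L+N^{-\nu},\qquad\nu=1,\dots,C.$$
Here $L,L'$ range over sums of one or two terms $d_j(u,v)$ with $j\in[k]$ and $u,v\in A\cup z$.

Let $R_0\subseteq\dots\subseteq R_C=R$ be a chain of sets of leaves with $|R_0|=2$. We call $z$ *admissible* if the following holds for all $\ell<C$, $j\in[k]$, $i\in\{1,2\}$ and distinct $r',r\in R_\ell$. Some pair in $R_{\ell+1}$ has the colour of $z$ over $R_\ell$, and its $i$th entry attaches to the path from $r'$ to $r$ in $T_j$ no earlier than the $i$th entry of $z$.

Admissibility depends only on the restriction of the system to $R\cup z$.

**Lemma 3.2.** *Every system has a chain for which all pairs are admissible and $|R|\le m(k,C)$. This bound does not depend on $n$ or $N$.*

*Proof.* Take any two leaves for $R_0$. Given $R_\ell$, consider each colour which occurs over $R_\ell$ and each choice of $j,i,r',r$. Add a pair of that colour whose $i$th entry attaches as late as possible to the corresponding path. The number of colours is bounded in terms of $|R_\ell|$, $k$ and $C$. ∎

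**Theorem 3.3 (Rigidity).** *There is an integer $C=C(q,k,B)$ such that the following holds for every power of two $N\ge2$, every $Q\in\mathcal Q_B$ and all mixing weights $w$. Let $\mathbf T,\mathbf T'$ be systems on $R\cup\{x,y\}$ with the same restriction to $R$. Suppose that $(x,y)$ is admissible in both, for the same chain, and that*
$$\mathrm{TV}\Big(\sum_jw_jP_{T_j,Q},\ \sum_jw_jP_{T'_j,Q}\Big)\le N^{-C}.$$
*Then $|e^{-d_j(x,y)}-e^{-d'_j(x,y)}|\le1/N$ whenever $w_j\ge1/N$.*

*Sketch of the proof.* A sequence of counterexamples has a limit in which the two mixtures agree exactly. In the limit, $x$ and $y$ are approached by infinite sequences of leaves of $R$, and these sequences line up along paths in every tree. Testing such a leaf inserts a matrix into the path.

A leaf can be tested only once, but its matrix eventually lies in the span of those of later leaves. We may therefore use arbitrary polynomials in these matrices. This isolates groups of components in which the sequences have the same geometry. Within a group, inequalities between correlations rule out cancellation. The limit is constructed in Appendix B, and the argument is completed in Appendix C. ∎

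## 4. Reconstruction of the mixture

The algorithms below receive independent samples from a distribution $P$ of the form (2.2), with unknown $Q\in\mathcal Q_B$. They also receive a failure probability $\beta\in(0,1/2)$.

**Theorem 4.1.** *Given $N\ge n$, one can compute a list of $N^{O(1)}$ tuples $(\hat Q,\hat w,\hat d_1,\dots,\hat d_k)$, with $\hat Q\in\mathcal Q_{2B}$, using time and samples polynomial in $N$ and $\log(1/\beta)$. With probability at least $1-\beta$, for every representation (2.2) of $P$ with $Q\in\mathcal Q_B$, the list contains a tuple such that:*

*(i) the entries of $\hat Q-Q$ and $\hat w-w$ have absolute value at most $1/N$;*

*(ii) $|e^{-\hat d_j(x,y)}-e^{-d_j(x,y)}|\le1/N$ for all leaves $x,y$ and all $j$ with $w_j\ge1/N$.*

*Proof.* By enlarging $N$, it suffices to take $N$ a power of two and prove the statement with $2/N$ in place of $1/N$. Put $C=C(q,k,2B)$, $m=m(k,C)$ and $\delta=N^{-C}/6$. Estimate all marginals on at most $m+2$ leaves to within $\delta$ in total variation. By Hoeffding's inequality and a union bound, polynomially many samples achieve this with probability $1-\beta$. The rest of the argument is deterministic.

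We first discretize. Write $Q_{uv}=s_{uv}\pi_v$ for $u\ne v$, with $s$ symmetric. Rounding $s$ and $\pi$ finely gives a reversible matrix $\tilde Q\in\mathcal Q_{2B}$. We have
$$e^{t\tilde Q}-e^{tQ}=\int_0^te^{s\tilde Q}(\tilde Q-Q)e^{(t-s)Q}\,ds$$
and $(\tilde Q-Q)\Pi=0$. By (2.1), the maximum absolute row sum of the left side is at most $B$ times that of $\tilde Q-Q$, uniformly in $t$.

Truncate edge lengths at $t_{\max}=O(\log(n/\delta))$, using (2.1) again. Round lengths to positive multiples of a step $\Delta$ of order $\delta/n$, and round the weights and the rate parameters with the same step. With suitable constants, every representation has a rounded version $(\tilde Q,\tilde w,\tilde{\mathbf T})$ whose distribution $\tilde P$ is within $\delta$ of $P$. Its rates, weights and values $e^{-d_j(x,y)}$ also change by at most $\delta$. Its restricted trees have edge lengths in $\Delta\mathbb Z\cap(0,2nt_{\max}]$. Call systems with such lengths *grid systems*.

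Enumerate all rounded rate matrices and weights, all chains with $|R|\le m$, and all grid systems on $R$. There are $N^{O(1)}$ such guesses.

For each guess and each pair $x<y$, enumerate the grid systems on $R\cup\{x,y\}$ which extend the guess and make $(x,y)$ admissible. Compute, to accuracy $\delta$, the distance of each resulting mixture from the estimated marginal. Accept the first for which the computed value is at most $3\delta$, and record its distances as $\hat d_j(x,y)$. Discard the guess if some pair has no accepted system. All of this takes polynomial time.

Now consider the guess given by $(\tilde Q,\tilde w,\tilde{\mathbf T})$ and a chain from Lemma 3.2. For each pair the restriction of $\tilde{\mathbf T}$ passes the test, so this guess is retained. Any accepted system gives a mixture within $6\delta=N^{-C}$ of the marginal of $\tilde P$. Theorem 3.3 and the rounding bounds now give the result. ∎

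We also use the Scheffé tournament [9, 11]. Suppose that finitely many distributions can be sampled and evaluated efficiently, and that one is within $\varepsilon'$ of $P$. With probability $1-\beta$ the tournament selects one within $O(\varepsilon')$ of $P$. Its cost is polynomial in their number, $1/\varepsilon'$ and $\log(1/\beta)$.

**Theorem 4.2.** *With time and samples polynomial in $n$, $1/\varepsilon$ and $\log(1/\beta)$, one can compute a $k$-mixture $\hat P$ such that $\mathrm{TV}(P,\hat P)\le\varepsilon$ with probability at least $1-\beta$.*

*Proof.* Apply Proposition 2.1, with $2B$ in place of $B$, to every $\hat d_j$ in the list of Theorem 4.1. This gives a list of $k$-mixtures. Components of weight below $1/N$ contribute at most $k/N$ to the error. Hence some candidate is within $O(n/N+n^2N^{-\alpha})$ of $P$.

Choose $N$ polynomial in $n/\varepsilon$ so that this is a sufficiently small multiple of $\varepsilon$, and run the tournament. For this purpose replace the transition matrices and $\pi$ by accurate rational stochastic approximations. The candidates can then be sampled and evaluated by recursion on their trees. ∎

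**Corollary 4.3.** *Fix $0<t_-\le t_+<\infty$ and $\omega>0$, and let the exponents depend on them. Suppose that in (2.2) all edge lengths lie in $[t_-,t_+]$ and all weights are at least $\omega$. Each of the following holds with probability at least $1-\beta$.*

*(i) In time polynomial in $n$ and $\log(1/\beta)$ one can compute a list of $n^{O(1)}$ tuples of topologies which contains that of $(T_1,\dots,T_k)$.*

*(ii) Suppose that every $k$-mixture within $\varepsilon$ of $P$, with edge lengths at least $t_-/2$ and weights at least $\omega/2$, has these topologies up to order. Then they can be found in time polynomial in $n$, $1/\varepsilon$ and $\log(1/\beta)$.*

*Proof.* In the preceding proof take $N$ large enough that Proposition 2.1(ii) applies, $48nN^{-1/2}<t_-/2$ and $1/N\le\omega/2$. In the good candidate, every split of $T_j$ occurs in $T_j^\circ$ with length greater than $t_-/2$. The two binary trees therefore have the same topology, which proves (i). For (ii), run the tournament only on candidates satisfying the stated lower bounds. ∎

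## 5. Example: Two nearly equal caterpillars

In Example 1.1 take a caterpillar with leaves $1,\dots,n$ in order and correlation $\theta$ on every inner edge. Let $\mathbf T^{(i)}$ be the system obtained by perturbing the edge which separates $\{1,\dots,i\}$ from the other leaves. All these systems give the same mixture.

Suppose that $1,n\in R$ and that $R$ contains no leaf $x$ with $i<x\le i'$. Then $\mathbf T^{(i)}$ and $\mathbf T^{(i')}$ agree on $R$, but they disagree on $d_1(1,x)$ for each such $x$. Thus Theorem 3.3 would fail without admissibility.

Now apply Lemma 3.2 to $\mathbf T^{(i)}$ with $R_0=\{1,n\}$. Take $N$ so large that the two perturbed lengths differ by more than $1/N$. The colour of $(x,n)$ records whether $d_1(1,x)$ and $d_2(1,x)$ agree to this precision, and hence whether $x\le i$. The extremal choices put both $i$ and $i+1$ into $R_1$. So the guess locates the perturbed edge, although the data contain no information about it.

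## 6. Discussion

For a fixed number of classes, similarity between the trees causes no superpolynomial computational difficulty. It can make the decomposition ambiguous, but polynomially many candidates cover all decompositions at inverse polynomial precision.

The algorithm is not practical as it stands. It would be useful to have an explicit bound on $C(q,k,B)$.

The common rate matrix is used both to isolate groups of components and to compare their correlations. Some restriction on the transition matrices is needed, since learning one unrestricted four-state tree is as hard as learning parity with noise [21]. We leave open the intermediate case in which every class has its own reversible rate matrix.

## Appendix A: Fitting a single tree

We prove Proposition 2.1. Cutting at long distances is a standard device [7, 10]. The fitting step uses the Farris transform [14], as in [1].

Put $\eta=2N^{-1/2}$ and $D_0=(\ln N)/6$. If $d(x,y)$ or $\hat d(x,y)$ is at most $3D_0$, then they differ by at most $\eta$. Since $n^2\eta<D_0/2$, we can choose $D\in[D_0/2,D_0]$ at distance more than $\eta$ from every $\hat d(x,y)$. Then $\hat d(x,y)\le D$ if and only if $d(x,y)\le D$. Call such pairs *short*, and call the connected components of the graph of short pairs *clusters*. If a step below fails on an invalid input, the algorithm returns an arbitrary tree.

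**Independence of clusters.** The subtree spanned by a cluster is the union of the paths of its short pairs. If the paths of short pairs $ab$ and $a'b'$ meet, then $d(a,a')+d(b,b')\le2D$, so the pairs belong to one cluster. Different clusters therefore span disjoint subtrees.

By (2.1) we may generate the process as follows. Delete each edge of length $t$ independently with probability $1-e^{-\gamma t}$, and run independent stationary $Q'$-processes on the pieces. The conditional law of the leaves depends only on their partition into pieces.

Except with probability $n^2e^{-\gamma D}$, no piece contains leaves of two clusters. In that case the partition is unchanged if we also delete all edges outside the subtrees spanned by clusters. So $P_{T,Q}$ is within $n^2N^{-\gamma/12}$ of the product of its cluster marginals.

**Distances within a cluster.** Order the cluster so that each leaf $x$ after the first forms a short pair with an earlier leaf. Put $d^*(x,x)=0$, and for earlier $y$ define
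$$d^*(x,y)=\min_{a,b}\Big(\max\{\hat d(x,a)+d^*(y,b),\ \hat d(x,b)+d^*(y,a)\}-\hat d(a,b)\Big).$$
The minimum is over earlier leaves $a,b$, possibly equal, with $\hat d(a,b)\le D$ and $\hat d(x,a),\hat d(x,b)\le3D_0$.

With exact distances every term is at least $d(x,y)$, by the four-point condition. The leaf $x$ attaches to the subtree spanned by the earlier leaves at a point within distance $D$ of $x$. This point lies on the path of an earlier short pair $a,b$, with $a=b$ if there is only one earlier leaf. That pair occurs in the minimum and gives equality. Each new leaf thus increases the error by at most $2\eta$, and $|d^*-d|\le2n\eta$ on the cluster.

**A tree for the cluster.** Fix a leaf $r$ and put
$$\Gamma(x,y)=\tfrac12\big(d(r,x)+d(r,y)-d(x,y)\big).$$
The functions obtained from trees in this way are exactly the symmetric nonnegative functions with $\Gamma(r,\cdot)=0$ and $\Gamma(x,z)\ge\min\{\Gamma(x,y),\Gamma(y,z)\}$. To recover the tree, put $x$ at depth $\Gamma(x,x)$ and let the paths to $x$ and $y$ part at depth $\Gamma(x,y)$.

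Compute $\Gamma^*$ from $d^*$, replacing negative values by zero. Let $\Gamma^\circ(x,y)$ be the maximum, over walks from $x$ to $y$ with at least one step and with loops allowed, of the smallest value of $\Gamma^*$ on a step. This closure is computable in polynomial time. It is monotone, commutes with adding constants and fixes $\Gamma$. Hence $|\Gamma^\circ-\Gamma|\le3n\eta$, and $\Gamma^\circ$ defines a tree whose metric is within $12n\eta$ of $d$. Join the trees of the clusters by infinite edges to obtain $T^\circ$.

**Comparison.** By Buneman's formula [4], the length of a split $A|A'$ is
$$\tfrac12\max\Big\{0,\ \min_{a,a'\in A,\ b,b'\in A'}\big(d(a,b)+d(a',b')-d(a,a')-d(b,b')\big)\Big\}.$$
So split lengths in the true and fitted trees of a cluster differ by at most $24n\eta$. Both trees can be shortened to the tree in which every split has the smaller of its two lengths. At most $4n$ splits are involved over all clusters, so the total change in distribution is at most $96qBn^2\eta$. This proves (i).

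For (ii), assign to each vertex a nearest leaf. It is within distance $t_+\log_2n$. The leaves assigned to adjacent vertices form a short pair, so there is only one cluster. The bound $24n\eta$ gives (ii). ∎

## Appendix B: Passing to a limit

Suppose that Theorem 3.3 is false, and choose a counterexample for every $C$.

In each counterexample rename the leaves $x,y$ of $\mathbf T'$ as $x',y'$, with $x'=x$ if $x\in R$ and likewise for $y$. Glue $T_j$ and $T_j'$ along the subtree spanned by $R$. Resolve any vertex of degree four by an edge of length zero, and call the result $T_j$ again. Put $z=(x,y)$ and $z'=(x',y')$.

Fix a nonprincipal ultrafilter on the indices $C$. The phrase "almost always" refers to it. A real sequence $(\xi_C)$ is *moderate* if, for some $\nu$, almost always $|\xi_C|\le N_C^\nu$. It is *negligible* if, for every $\nu$, almost always $|\xi_C|\le N_C^{-\nu}$. Moderate sequences modulo negligible ones form an ordered field $\mathbb K$. This construction is due to Robinson [17].

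From now on a vertex is a sequence of vertices, up to equality almost always. Any finite set of vertices spans a tree of well-defined shape. The weights $w_j$, correlations $c_j$ and expectations $\mathbb E_j$ in component $j$ take values in $\mathbb K$. They satisfy (2.3) and (2.4).

If the exponents $\mu_C$ lie in a compact subset of $(0,\infty)$, then $\theta\mapsto\theta^\mu$ is well defined, multiplicative and strictly increasing on the nonnegative elements of $\mathbb K$. Let $f_0=1,f_1,\dots,f_{q-1}$ be a $\pi$-orthonormal eigenbasis of $Q$, with eigenvalues $-\lambda_i$. For $\theta\ge0$ put
$$M(\theta)_{uv}=\pi_v\Big(1+\sum_{i\ge1}\theta^{\lambda_i/\lambda}f_i(u)f_i(v)\Big). \tag{B.1}$$
For $\theta\le1$ this is the transition matrix along a path of correlation $\theta$. We have
$$M(\theta)M(\theta')=M(\theta\theta'),\qquad M(1)=I,\qquad M(0)=\Pi.$$
By (2.1), all entries of $M(\theta)$ are positive in $\mathbb K$ when $\theta<1$.

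An *anchor* is a leaf which almost always belongs to $R_\ell$ for some fixed $\ell$. Observe that $e^{-\lambda L}=0$ in $\mathbb K$ exactly when, for every $\nu$, almost always $L\ge\nu\log_2N$. If it is nonzero, then $e^{-\lambda L}\le e^{-\lambda L'}$ exactly when, for every $\nu$, almost always $L'\le L+N^{-\nu}$. Definition 3.1 therefore gives the following rule.

**Transfer.** *Replacing a pair by another of the same colour over $R_\ell$ preserves all quartets on that pair and $R_\ell$. It also preserves vanishing, equalities and inequalities for products of one or two correlations on these leaves. The correlations may come from different components.*

An *approximating sequence* for $z$ consists of pairs $z_s$ in $R_{\ell_s+1}$ having the colour of $z$ over $R_{\ell_s}$, where $\ell_1<\ell_2<\cdots$. Such sequences exist by admissibility. The first entries form an approximating sequence for $x$, and they are distinct if $x$ is not an anchor. Any given anchor lies in $R_{\ell_s}$ for large $s$, and $z_s$ lies in $R_{\ell_t}$ for $s<t$. The same terminology applies to $y,z',x',y'$.

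Call a set $G\subseteq\{j:w_j>0\}$ *balanced* if
$$\sum_{j\in G}w_j\,\mathbb E_j\big[(g(X_z)-g(X_{z'}))\,\varphi\big]=0$$
for all $\mathbb K$-valued functions $g$, and all $\mathbb K$-valued functions $\varphi$ of the states of finitely many anchors.

The set $\{j:w_j>0\}$ is balanced, because $N^{-C}$ is negligible. The difference of two nested balanced sets is balanced. So this set is partitioned into minimal nonempty balanced sets. Some fixed index $j$ violates the theorem almost always, and it has $w_j>0$ and $c_j(x,y)\ne c_j(x',y')$ in $\mathbb K$.

Fix a minimal balanced set $G$ containing that index. We call a quantity *constant* if it is the same for all $j\in G$. We write $\langle\cdot\rangle$ for the average over $G$ with weights proportional to $w_j$. For every anchor $r$,
$$\langle c(x,r)\rangle=\langle c(x',r)\rangle,\qquad\langle c(y,r)\rangle=\langle c(y',r)\rangle,\qquad\langle c(x,y)\rangle=\langle c(x',y')\rangle. \tag{B.2}$$

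## Appendix C: The proof of the rigidity theorem

We obtain a contradiction by showing that $c_j(x,y)=c_j(x',y')$ for all $j\in G$. Five lemmas are needed.

A sequence $(a_s)$ of distinct leaves is a *comb* in a tree if $a_sa_t|a_ua_v$ whenever $s<t<u<v$. For $s\ge2$ the *foot* $p(a_s)$ is the median of $a_1,a_s,a_{s+1}$. The feet lie in order along a path, called the *spine*. We keep these feet when passing to subsequences, and we freely discard initial terms.

A vertex is *ahead* of the comb if its path to each foot passes through all later feet. Otherwise it is *behind*. Its path to a late foot then passes through all earlier feet from some index on.

**Lemma C.1.** *Every sequence of distinct leaves, or of disjoint pairs $z_s=(a_s,b_s)$, has a subsequence with the following properties in each $T_j$.*

*(a) Each coordinate is a comb.*

*(b) In the case of pairs, the combs are either* apart*, meaning that $a_sa_t|b_ub_v$ for all $s\ne t$ and $u\ne v$, or* joint*, meaning that they share a spine on which the feet of $z_s$ precede those of $z_{s+1}$.*

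*(c) Each spine is either* live*, meaning that any two of its feet have positive correlation, or* dead*, meaning that feet of different terms have correlation zero.*

*Proof.* We treat the trees one at a time. By Ramsey's theorem we may assume that all increasing quadruples of a coordinate have the same quartet type. A binary tree on five leaves has two cherries, and a cherry is paired in every quartet containing it. For the type $a_sa_u|a_ta_v$ no pair among five leaves has this property. For the type $a_sa_v|a_ta_u$ only the outermost pair has it. This proves (a).

Record the place at which $b_t$ attaches to the comb $(a_s)$ by the index of a neighbouring foot, or by $\infty$ if $b_t$ is ahead. Along a subsequence this index is fixed, or it is finite and increasing. In the first case the combs are apart after discarding initial terms. In the second case they are joint along a sufficiently sparse subsequence.

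For (c), apply Ramsey's theorem to the vanishing of $c_j(p(a_s),p(a_t))$, and similarly for $b$. Then keep every second term. ∎

Call such a sequence *regular*. We attach three quantities to it in each component.

* For a leaf $a$, let $\rho(a)=c(a,p(a))$ if its spine is live, and $\rho(a)=0$ otherwise.
* For leaves $a,b$, let $\tau(a,b)=c(p(a),p(b))$ if they have the same spine, and $\tau(a,b)=1$ otherwise.
* If $a,b$ have the same foot, let $\sigma(a,b)$ be the correlation along the common part of the paths from that foot to $a$ and to $b$. Otherwise let $\sigma(a,b)=1$.

Distinct leaves on the same live spine satisfy
$$c(a,b)=\rho(a)\rho(b)\tau(a,b)/\sigma(a,b)^2 \tag{C.1}$$
whenever $\rho(a),\rho(b)>0$.

**Lemma C.2.** *In a regular sequence of anchors, the following hold after finitely many terms are discarded.*

*(i) Every $\rho(a)$ is constant.*

*(ii) If $\rho(a),\rho(b)>0$, then $\tau(a,b)$ is constant.*

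*(iii) Let $z_s=(a,b)$. If $\rho(a),\rho(b)>0$, then $\sigma(a,b)$ is constant. Otherwise $c(a,b)$ is constant.*

*Proof.* We write $z_s$ for the terms, whether they are leaves or pairs. For $j\in G$ let $V_j$ be the tensor product of one copy of $\mathbb K^q$ for each live spine, with $V_j=\mathbb K$ if there is none. Let $o$ be the first foot of a live spine. For a foot $p$ on it and $u\in\mathbb K^q$, put
$$[u]_p=M(c_j(o,p))\,\operatorname{diag}(u)\,M(c_j(o,p))^{-1},$$
acting on the corresponding factor of $V_j$.

Let $g$ be a product of functions of the individual states in $z_s$. Define $Z_{j,s}(g)\in\operatorname{End}(V_j)$ as the product of the following factors.

* Each foot $p$ of $z_s$ on a live spine contributes $[u]_p$, taken in the order of the spine. Here $u(h)$ is the conditional expectation, given $X_p=h$, of the product of the factors of $g$ attached at $p$.
* Each dead spine contributes a scalar, the expectation of the product of the factors of $g$ attached to it.

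Extend this linearly in $g$. Note that $Z_{j,s}(1)=I$.

Let $Y$ be a finite set of leaves and let $s_0$ be large. For $s_1\ge s_0$ and any function $\Phi$ of $X_Y$, there is a linear form $\Lambda_j$ such that, for all functions $g_s$,
$$\mathbb E_j\Big[\Phi\prod_{s=s_0}^{s_1}g_s(X_{z_s})\Big]=\Lambda_j\big(Z_{j,s_0}(g_{s_0})\cdots Z_{j,s_1}(g_{s_1})\big). \tag{C.2}$$
Indeed, each leaf of $Y$ is ahead or behind, so it attaches outside the relevant segment of each spine. If the combs are apart, the same holds for the whole of the other comb. On a live segment, summing over the inner states gives an alternating product of transition matrices and diagonal matrices. This is the product of the $[u]_p$, multiplied on both sides by matrices independent of the $g_s$. On a dead segment the leaves of each term are separated from all the others by transition matrices equal to $\Pi$, so they contribute scalars. This proves (C.2).

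Put $Z_s(g)=(Z_{j,s}(g))_{j\in G}$. The linear spans of $\{Z_t(g):t\ge s,\ g\text{ arbitrary}\}$ decrease with $s$ and have finite dimension. Discard initial terms so that they are all equal. Let $\mathcal A\subseteq\bigoplus_{j\in G}\operatorname{End}(V_j)$ be the algebra generated by this span.

In any product of generators, each successive factor can be expressed using indices larger than all those used before. Hence every element of $\mathcal A$ is a linear combination of ordered products as in (C.2), with $s_0$ as large as we please.

Suppose that $\mathcal A$ contains the element $\mathbf 1_H$ which is the identity for $j\in H\subseteq G$ and zero otherwise. Let $Y$ contain $z$, $z'$ and the anchors on which a given $\varphi$ depends. By (C.2) there is a function $\psi$ of finitely many late anchors such that
$$\mathbb E_j[\Phi\psi]=\mathbf 1\{j\in H\}\,\mathbb E_j[\Phi]$$
for all $j\in G$ and all functions $\Phi$ of $X_Y$. Applying the balance of $G$ to $\varphi\psi$ shows that $H$ is balanced. By minimality,
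$$\mathbf 1_H\in\mathcal A\quad\Longrightarrow\quad H=\varnothing\ \text{ or }\ H=G. \tag{C.3}$$

*(i)* Write $Z_a(g)$ for the element of $\mathcal A$ given by a function $g$ of $X_a$ alone. Let $e_h$ be the indicator of the state $h$. In component $j$ the operators $Z_a(e_1),\dots,Z_a(e_q)$ are simultaneously diagonalizable. Their joint eigenvalues are the rows of $M(\rho_j(a))$.

If $\rho<\rho'$, then $M(\rho)$ and $M(\rho')$ have no common row. Otherwise multiplication by $M(\rho')^{-1}$ would show that the positive matrix $M(\rho/\rho')$ has a unit row. By interpolation, a polynomial in these $q$ operators therefore equals $\mathbf 1_H$, where $H$ is any level set of $j\mapsto\rho_j(a)$. Now use (C.3).

*(ii)* Since $\rho(a)$ is constant and positive, the elements
$$E^a_h=Z_a\big(M(1/\rho(a))e_h\big)=\big([e_h]_{p(a)}\big)_{j\in G}$$
belong to $\mathcal A$. They are idempotents with sum $I$.

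We use the following observation twice. Suppose that $F_1,\dots,F_q$ are injective functions and that $(F_h(\theta_j)E^a_{h,j})_{j\in G}\in\mathcal A$ for every $h$. Then $\theta_j$ is constant. To see this, let $H$ be a level set of $\theta_j$. Interpolation gives $\mathbf 1_HE^a_h\in\mathcal A$. Sum over $h$ and apply (C.3).

Put $W=E_h^aE_h^bE_h^a$. In a component where $a,b$ have the same spine,
$$W=\kappa_h(\tau)E^a_h,\qquad\kappa_h(\tau)=M(\tau)_{hh}\,M(1/\tau)_{hh},\qquad\tau=\tau(a,b).$$
Where they have different spines, $W$ is idempotent and $\kappa_h(\tau)=\kappa_h(1)=1$. In both cases
$$W^2-W=\kappa_h(\tau)\big(\kappa_h(\tau)-1\big)E_h^a.$$

Set $m_i=\pi_hf_i(h)^2$. These numbers sum to one, and $m_0=\pi_h$. By (B.1),
$$\kappa_h(\tau)=\sum_im_i^2+\sum_{i<i'}m_im_{i'}\big(\tau^{\mu_{ii'}}+\tau^{-\mu_{ii'}}\big),\qquad\mu_{ii'}=|\lambda_i-\lambda_{i'}|/\lambda.$$
Every term is nonincreasing on $(0,1]$, and the sum of the terms with $i=0<i'$ is strictly decreasing. Thus $\kappa_h(\kappa_h-1)$ is injective on $(0,1]$. The observation proves (ii).

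*(iii)* Suppose first that $\rho(a),\rho(b)>0$, and put
$$U=Z_s\big(M(1/\rho(a))e_h\otimes M(1/\rho(b))e_h\big).$$
If the feet differ, $U$ is the product of $E_h^a$ and $E_h^b$ in some order. If they coincide at $p$, then $U=[v_\sigma]_p$, where $\sigma=\sigma(a,b)$ and
$$v_\sigma=M(\sigma)\big[(M(1/\sigma)e_h)^2\big].$$
The square is taken entrywise. In both cases
$$E_h^aUE_h^a-E_h^aE_h^bE_h^a=(v_\sigma(h)-1)E_h^a.$$

For $\sigma<\sigma'$, apply Jensen's inequality to the positive stochastic matrix $M(\sigma/\sigma')$ and the vector $M(1/\sigma)e_h$, whose entries are not all equal. The inequality is strict. Multiplying by $M(\sigma')$ gives $v_\sigma>v_{\sigma'}$ entrywise. So the observation applies again.

If $\rho(a)=\rho(b)=0$, then $Z_s(f\otimes f)=(c_j(a,b)I)_{j\in G}$. Interpolation and (C.3) show that $c(a,b)$ is constant.

Finally suppose that $\rho(a)=0<\rho(b)$. If $c_j(a,b)>0$, then $a$ has positive correlation with the feet of the live spine of $b$. For joint combs this gives $\rho(a)>0$. For combs which are apart, the connecting path passes through $p(a)$ and another foot of its spine, and again $\rho(a)>0$. Hence $c_j(a,b)=0$ for all $j\in G$. ∎

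The next lemma is the only place where the extremal part of admissibility is needed. It applies equally to $x',y,y'$.

**Lemma C.3.** *Suppose that $x$ is not an anchor. Then $x$ is ahead of each of its regular approximating sequences, in every tree. For every $j$ and every anchor $r$, there is such a sequence with $r$ behind it in $T_j$.*

*Proof.* Transfer turns $a_sa_t|a_ua_v$ into $a_sa_t|a_ux$ for $s<t<u<v$. This gives the first statement.

Take a regular approximating sequence $(a_s)$, and suppose that $r$ is ahead of it in $T_j$. The path from $a_1$ to $r$ contains all the feet, and $x$ attaches to it after all of them. For each large $\ell$, admissibility gives an approximant $b_\ell$ of $x$ over $R_\ell$ which attaches to this path no earlier than $x$.

Thus $a_1a_u|b_\ell r$ for all $u\ge2$. Taking $u$ large and using transfer gives $a_1x|b_\ell r$. A second transfer gives $a_1b_{\ell'}|b_\ell r$ for $\ell'>\ell$. So the points at which the $b_\ell$ attach move strictly away from $r$. They form a comb with $r$ behind it, and we take a regular subsequence. ∎

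**Lemma C.4.** *For every $j\in G$ and every anchor $r$, we have $c_j(x,r)=c_j(x',r)$ and $c_j(y,r)=c_j(y',r)$.*

*Proof.* It suffices to treat $x$. If it is an anchor, then $x=x'$. If one of $x,x'$ has correlation zero with every anchor in every component of $G$, then so does the other, by (B.2) and nonnegativity. We exclude these cases.

Let $(a_s)$ be a regular approximating sequence for $x$. By transfer, its late terms have positive correlation with a fixed anchor in some component of $G$, and hence with each other. After initial terms are discarded, Lemma C.2 shows that $\rho(a_s)$, $\tau(a_s,a_t)$ and $c(a_s,a_t)$ are constant and positive. By transfer,
$$c(a_s,x)\ \text{ is constant and positive.} \tag{C.4}$$

By Ramsey's theorem there is a subsequence which is either *flat*, with $\tau(a_s,a_t)=1$ for all $s<t$, or *steep*, with $\tau(a_s,a_t)<1$ for all $s<t$. The same statements hold for $x'$.

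**Case 1: both $x$ and $x'$ have flat sequences.** In each component let $p$ and $p'$ be feet of these two sequences, and let $(a_s)$ be the sequence for $x$. Flatness gives $c(a_s,v)=\rho(a_s)c(p,v)$ for every vertex $v$ and all large $s$. By (C.4), $\xi=c(p,x)$ is constant and positive.

For an anchor $r$ and large $s<t<u$ we have
$$c(a_u,r)c(a_s,a_t)=c(a_u,a_s)c(a_t,r).$$
Transfer from $a_u$ to $x$ gives $c(x,r)=\xi\,c(p,r)$. Similarly $c(x',r)=\xi'c(p',r)$, with $\xi'$ constant and positive.

Apply (B.2) to a late term of each sequence. This yields
$$\xi=\xi'\langle c(p,p')\rangle,\qquad\xi'=\xi\langle c(p,p')\rangle.$$
So $\xi=\xi'$ and $\langle c(p,p')\rangle=1$. Correlations are at most one, and therefore $c_j(p,p')=1$ for every $j\in G$. The claim follows.

**Case 2: one of them, say $x$, has no flat sequence.** Every regular approximating sequence for $x$ then has a steep subsequence. Put $J=\{j\in G:c_j(x,x')>0\}$. We proceed in three steps.

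*Step 1: $J$ is nonempty, and for $j\in J$ the leaf $x'$ is ahead of every regular approximating sequence $(b_s)$ for $x$.* We may assume that the sequence is steep. By (B.2) and (C.4), the ratios
$$u_j(s)=c_j(b_s,x')/c_j(b_s,x)$$
have average one for all large $s$. Such a ratio is positive exactly when $j\in J$, so $J$ is nonempty.

If $x'$ is ahead in $T_j$, then $u_j(s)$ does not depend on $s$. If it is behind, then $u_j(t)=\tau(b_s,b_t)^2u_j(s)$ for large $s<t$. Thus no ratio increases. Since the average is fixed, none decreases, and so $x'$ cannot be behind when $j\in J$.

*Step 2: for $j\in J$ and every $\ell$, the leaves $x,x'$ attach to the same edge of $T_j$ restricted to $R_\ell$.* Delete from $T_j$ the branch vertices of the subtree spanned by $R_\ell$. Suppose that $x$ and $x'$ lie in different components $S$ and $S'$ of what remains.

Late approximants of $x$ lie in $S$, and late approximants of $x'$ lie in $S'$. Let $r$ be one of the latter. By Lemma C.3 there is a comb for $x$ with $r$ behind it. Its tail lies in $S$, while the path from $r$ to $x'$ lies in $S'$. Hence $x'$ is also behind, contrary to Step 1.

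*Step 3: comparison of the correlations.* Fix $j\in J$ and any anchor $r$. By Lemma C.3 choose sequences $(b_s)$ for $x$ and $(b'_s)$ for $x'$, both with $r$ behind them in $T_j$. Passing to subsequences, we may assume that $(b_s)$ is steep and that the pairs $(b_s,b'_s)$ are disjoint and form a regular sequence.

Suppose that the combs are apart in $T_j$. By Step 2, a late term of either sequence has the same position as $x$ and $x'$ relative to any fixed finite set of anchors. So each comb is ahead of the other. For large $s$ the path from $r$ to $b_s$ does not reach $p(b_{s+1})$, whereas the comb $(b'_t)$ lies beyond that foot. Hence $r$, like $b_s$, is ahead of $(b'_t)$. This contradicts the choice of that sequence.

The combs are therefore joint in $T_j$. Steepness gives $\tau_j(b_s,b'_t)<1$ for $t\ge s+2$. By Lemma C.2(ii) this holds in every component of $G$, so the combs are joint in all of them. By (C.1), $c(b_s,b'_t)$ is constant. Transfer shows that $c(b_s,x')$ is constant. Now (B.2) and (C.4) give
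$$c(b_s,x')=c(b_s,x)>0$$
throughout $G$. In particular $J=G$.

In $T_j$ the leaf $r$ is behind $(b_s)$, and both $x$ and $x'$ are ahead. For large $s$ it follows that
$$c_j(r,x')=c_j(r,p(b_s))\,\frac{c_j(b_s,x')}{\rho(b_s)}=c_j(r,p(b_s))\,\frac{c_j(b_s,x)}{\rho(b_s)}=c_j(r,x).$$
Since $j\in J=G$ and $r$ were arbitrary, the proof is complete. ∎

**Lemma C.5.** *For every $j\in G$ we have $c_j(x,y)=c_j(x',y')$.*

*Proof.* If $x$ or $y$ is an anchor, this is Lemma C.4. Otherwise we claim that
$$c(x,y)\text{ is constant},\quad\text{or}\quad c_j(x,y)\le c_j(x',y')\ \text{ for all }j\in G. \tag{C.5}$$

Take a regular approximating sequence $(a_s,b_s)$ for $(x,y)$, and discard terms as in Lemma C.2. If some $c(a_s,b_s)$ is constant, then so is $c(x,y)$, by transfer. Assume that none is. Lemma C.2(iii) shows that all $\rho(a_s)$ and $\rho(b_s)$ are positive.

Moreover, all $\sigma(a_s,b_s)$ and $\tau(a_s,b_t)$ equal one. A smaller value would be shared by all components of $G$ and would make the combs joint in each of them. Then (C.1) would make $c(a_s,b_s)$ constant.

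It follows that, in every component of $G$ and for $s<t$,
$$c(a_t,b_t)c(a_s,b_s)=c(a_t,b_s)c(b_t,a_s)\le c(a_t,a_s)c(b_t,b_s).$$
If the combs are apart, this is (2.3). If they are joint, all their feet have mutual correlation one, and the three products are equal.

Put $(a,b)=(a_s,b_s)$ and transfer from $(a_t,b_t)$ to $(x,y)$. Lemma C.4 and (2.4) then give
$$\begin{aligned}
c(x,y)c(a,b)&=\min\{c(x,a)c(y,b),\ c(x,b)c(y,a)\}\\
&=\min\{c(x',a)c(y',b),\ c(x',b)c(y',a)\}\\
&\le c(x',y')c(a,b).
\end{aligned}$$
If $c_j(a,b)>0$, we divide by it. If $c_j(a,b)=0$, then $c_j(x,y)=0$ by transfer. This proves (C.5).

The same alternative holds with $z$ and $z'$ exchanged. By (B.2), $c(x,y)$ and $c(x',y')$ have the same average. If either bounds the other in every component, they are equal in every component. Otherwise both are constant, and again they are equal. ∎

Lemma C.5 contradicts the choice of $G$. This proves Theorem 3.3. ∎

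## References

[1] Agarwala, R., Bafna, V., Farach, M., Paterson, M. and Thorup, M. (1999). On the approximability of numerical taxonomy (fitting distances by tree metrics). *SIAM J. Comput.* **28**.

[2] Allman, E. S., Petrović, S., Rhodes, J. A. and Sullivant, S. (2011). Identifiability of two-tree mixtures for group-based models. *IEEE/ACM Trans. Comput. Biol. Bioinform.* **8**.

[3] Anandkumar, A., Hsu, D., Huang, F. and Kakade, S. M. (2012). Learning high-dimensional mixtures of graphical models. arXiv:1203.0697.

[4] Buneman, P. (1971). The recovery of trees from measures of dissimilarity. In *Mathematics in the Archaeological and Historical Sciences*. Edinburgh University Press.

[5] Buneman, P. (1974). A note on the metric properties of trees. *J. Combin. Theory Ser. B* **17**.

[6] Choo, D., Dagan, Y., Daskalakis, C. and Kandiros, A. V. (2022). Learning and testing latent-tree Ising models efficiently. arXiv:2211.13291.

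[7] Cryan, M., Goldberg, L. A. and Goldberg, P. W. (2001). Evolutionary trees can be learned in polynomial time in the two-state general Markov model. *SIAM J. Comput.* **31** 375–397.

[9] Daskalakis, C. and Kamath, G. (2014). Faster and sample near-optimal algorithms for proper learning mixtures of Gaussians. In *Proceedings of COLT*.

[10] Daskalakis, C., Mossel, E. and Roch, S. (2011). Phylogenies without branch bounds: contracting the short, pruning the deep. *SIAM J. Discrete Math.* **25**.

[11] Devroye, L. and Lugosi, G. (2001). *Combinatorial Methods in Density Estimation*. Springer.

[13] Farach, M. and Kannan, S. (1999). Efficient algorithms for inverting evolution. *J. ACM* **46**.

[14] Farris, J. S., Kluge, A. G. and Eckardt, M. J. (1970). A numerical approach to phylogenetic systematics. *Syst. Zool.* **19**.

[15] Feldman, J., O'Donnell, R. and Servedio, R. A. (2008). Learning mixtures of product distributions over discrete domains. *SIAM J. Comput.* **37**.

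[16] Kagy, B. and Sullivant, S. (2025). Identifiability of large phylogenetic mixtures for many phylogenetic model structures. arXiv:2508.05832.

[17] Lightstone, A. H. and Robinson, A. (1975). *Nonarchimedean Fields and Asymptotic Expansions*. North-Holland.

[19] Matsen, F. A. and Steel, M. (2007). Phylogenetic mixtures on a single tree can mimic a tree of another topology. *Syst. Biol.* **56**.

[20] Mossel, E. and Peres, Y. (2003). Information flow on trees. *Ann. Appl. Probab.* **13**.

[21] Mossel, E. and Roch, S. (2006). Learning nonsingular phylogenies and hidden Markov models. *Ann. Appl. Probab.* **16** 583–614.

[22] Mossel, E. and Roch, S. (2012). Phylogenetic mixtures: concentration of measure in the large-tree limit. *Ann. Appl. Probab.* **22** 2429–2459.

[23] Mossel, E. and Roch, S. (2013). Identifiability and inference of non-parametric rates-across-sites models on large-scale phylogenies. *J. Math. Biol.* **67**.

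[25] Rhodes, J. A. and Sullivant, S. (2012). Identifiability of large phylogenetic mixture models. *Bull. Math. Biol.* **74**.

[26] Steel, M. A. and Székely, L. A. (2006). On the variational distance of two trees. *Ann. Appl. Probab.* **16**.

[27] Steel, M. A., Székely, L. A. and Hendy, M. D. (1994). Reconstructing trees when sequence sites evolve at variable rates. *J. Comput. Biol.* **1**.

[28] Štefankovič, D. and Vigoda, E. (2007). Phylogeny of mixture models: robustness of maximum likelihood and non-identifiable distributions. *J. Comput. Biol.* **14**.

[29] Zwiernik, P. and Smith, J. Q. (2011). Implicit inequality constraints in a binary tree model. *Electron. J. Stat.* **5** 1276–1312.
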